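# Clonoids: the exact arity for modules and a finiteness dichotomy for Mal'cev algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite module $A$ and every module $B$ over a ring in which $|A|$ is invertible, we determine the least arity that generates all clonoids from $A$ to $B$. We then determine when there are finitely many clonoids from a finite Mal'cev algebra to a finite algebra with few subpowers. In particular, there are finitely many clonoids between two finite groups if and only if their orders are coprime.

## 1. Introduction

A *clonoid* from an algebra $A$ to an algebra $B$ is a set $C$ of functions $A^k\to B$, $k\ge1$, closed under composition with term operations of $A$ on the inside and of $B$ on the outside. Write $C^{(k)}$ for its $k$-ary part. Let $\operatorname{ar}(A,B)$ be the least $n\ge 1$ such that every clonoid from $A$ to $B$ is generated by its $n$-ary part, or $\infty$ if there is none. For finite $A$ and $B$, there are finitely many clonoids exactly when $\operatorname{ar}(A,B)<\infty$.

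### Previous results

- Mayr and Wynne [MW, Theorem 1.4] proved $\operatorname{ar}(A,B)\le n$ when $A$ is a finite distributive $R$-module, $J(R)^n=0$, and $|A|$ is invertible in the scalar ring of the module $B$. For algebras polynomially equivalent to such modules their bound is $n+1$. They also showed that finite modules of non-coprime orders admit infinitely many clonoids.
- Fioravanti, Kompatscher and Rossi [FKR] proved $\operatorname{ar}(A,B)=\dim A$ for a finite vector space $A$ and a coprime module $B$. They obtained finiteness for products of vector spaces and a distributive module, taken over the product ring, and conjectured it for all finite coprime modules. Wynne [W] states the conjecture for abelian Mal'cev algebras.
- Djament, Touzé and Vespa [DTV, §11] and Djament and Gaujal [DG, Proposition 10.6] proved finite-length theorems for functors on additive categories in coprime characteristic. These are not phrased in terms of clonoids, but the bare finiteness statement for modules can be deduced from them, so we do not claim it as new.
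- For finite $A$ and $B$, there are at most countably many clonoids if $B$ has few subpowers [AM], and finitely many if $B$ has a near-unanimity term [Sp].

### New results

Let $A\neq0$ be a finite $R$-module. After factoring out the annihilator, $R$ is finite. Let $J$ be its Jacobson radical, and let $\mu(M)$ be the least number of generators of an $R$-module $M$. Define
$$\nu(A)=\max\{\mu(X/JX\oplus\operatorname{soc}(JX)) : X\text{ is a subquotient of }A\}.$$

**Theorem A.** *Let $A\ne0$ be a finite module. Let $B$ be a nontrivial algebra, possibly infinite, that is polynomially equivalent to a module over a ring in which $|A|$ is invertible. Then*
$$\operatorname{ar}(A,B)=\nu(A).$$
*If $A'$ is polynomially equivalent to $A$, then $\operatorname{ar}(A',B)\le\nu(A)+1$, with equality when $A'$ is the full idempotent reduct of $A$.*

Here are three special cases.

1. If $A$ is distributive, then $X/JX$ and $\operatorname{soc}(JX)$ are multiplicity-free and hence cyclic, so $\nu(A)\le2$. The bounds $n$ and $n+1$ of Mayr and Wynne therefore improve to $\min(n,2)$ and $\min(n,2)+1$.
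2. If $A$ is semisimple, then $\nu(A)=\mu(A)$. This includes the vector space theorem of [FKR].
3. If $A$ is an abelian group, then $\nu(A)=\max_p\log_p|A/p^2A|$. Indeed, for a $p$-group $X$ the quantity being maximized is $\operatorname{rank}X+\operatorname{rank}pX$, which cannot increase on passing to subquotients.

Our second theorem assumes no module structure on either side. In a finite algebra in a congruence modular variety, the blocks of an abelian minimal congruence are affine spaces over a single prime field $\mathbb F_p$. We call $p$ the *characteristic* of that congruence. Let $\mathsf{HS}(A)$ be the class of quotients of subalgebras of $A$, and let $\pi(A)$ be the set of characteristics of abelian minimal congruences of its members. For a finite group or module, $\pi(A)$ is the set of prime divisors of $|A|$.

A finite algebra has few subpowers if and only if it has an $e$-edge term for some $e\ge2$ [BIMMVW]. For Mal'cev algebras one can take $e=2$.

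**Theorem B.** *Let $A$ be a finite Mal'cev algebra and let $B$ be a finite algebra with an $e$-edge term.*

1. *If $\pi(A)\cap\pi(B)=\emptyset$, then $\operatorname{ar}(A,B)\le2e|A|$, so there are finitely many clonoids from $A$ to $B$.*
2. *Otherwise there is an infinite ascending chain of clonoids from $A$ to $B$, and their number is countably infinite.*

This covers all pairs of finite groups, rings, modules, loops and quasigroups. Linear growth in $|A|$ is unavoidable: the pure discriminator algebra on a set $A$ has $\pi(A)=\emptyset$, and $\operatorname{ar}(A,B)\ge|A|$ for nontrivial $B$ by [MW, Lemma 5.1].

Wynne [W, §1] proved that there are finitely many $2$-nilpotent Mal'cev clones on a set of squarefree size, and asked whether this holds for higher nilpotence class. It does.

**Theorem C.** *The clone of a nilpotent Mal'cev algebra of squarefree order $n$ is generated by its operations of arity $\max(3,n)$. Hence there are finitely many such clones on an $n$-element set.*

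All three theorems rest on one interpolation identity, Theorem 3.4. Proving finiteness through such identities is the method of uniform generation introduced in [MW].

## 2. Preliminaries

A *term map* $r\colon A^k\to A^m$ is an $m$-tuple of $k$-ary term operations. It has *rank at most $n$* if it is a composite of term maps $A^k\to A^n\to A^m$. Term maps of $A$ act on every member of $\mathsf{HS}(A)$ and commute with homomorphisms.

We have $\operatorname{ar}(A,B)\le n$ if and only if any two clonoids $C\subseteq D$ with $C^{(n)}=D^{(n)}$ are equal. For any such pair,
$$f\in D\text{ and }r\text{ of rank at most }n\quad\Longrightarrow\quad f\circ r\in C.\tag{1}$$

**Lifting.** Let $X$ and $Y$ be quotients of subalgebras $U\le A$ and $V\le B$. For a clonoid $C$ from $X$ to $Y$, let $C^\sharp$ consist of all $f\colon A^k\to B$ that map $U^k$ into $V$ and induce a member of $C$. This is a clonoid. The map $C\mapsto C^\sharp$ preserves strict inclusions, and $(C^\sharp)^{(n)}$ depends only on $C^{(n)}$. In particular, $\operatorname{ar}(X,Y)\le\operatorname{ar}(A,B)$.

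**Commutators.** Varieties with an edge term are congruence modular [BIMMVW], and congruences of Mal'cev algebras permute. We use the following facts about congruence modular varieties [FM, Chapters 4 and 5].

- The commutator is monotone, lies below the meet, and distributes over joins. If $h$ is a surjective homomorphism, then $h([\gamma,\delta])=[h(\gamma),h(\delta)]$, where $h(\gamma)$ denotes the congruence generated by the image of $\gamma$. Projective intervals of congruences are either both abelian or both nonabelian.
- There is a *difference term* $d$ satisfying $d(x,x,y)=y$. Each block of an abelian congruence is an abelian group, with any chosen element as zero, in which $d(x,y,z)=x-y+z$. Term operations induce affine maps from products of these blocks to blocks.

The characteristic of an abelian cover $\alpha\prec\beta$ is that of $\beta/\alpha$.

**Lemma 2.1.** *If $A$ is a finite Mal'cev algebra and $F\le A^m$, then every abelian cover in $\operatorname{Con}F$ has characteristic in $\pi(A)$.*

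*Proof.* Let $\eta_i$ be the projection kernels. Refine $1\ge\eta_1\ge\eta_1\wedge\eta_2\ge\dots\ge0$ to a maximal chain. By modularity, each cover in this chain transposes to a cover above some $\eta_i$. By the Jordan–Hölder theorem, every cover in $\operatorname{Con}F$ is therefore projective to a cover above some $\eta_i$. Also, $F/\eta_i$ embeds in $A$.

Transposition preserves the characteristic. Indeed, if $\alpha=\beta\wedge\gamma$ and $\delta=\beta\vee\gamma$, permutability gives a bijection between the $\alpha$-classes in $a/\beta$ and the $\gamma$-classes in $a/\delta$. ∎

## 3. The interpolation identity

In this section $A$ is a finite Mal'cev algebra, and $\Lambda$ is a subring of $\mathbb Q$ in which every prime in $\pi(A)$ is invertible.

Write $\Lambda[M]$ for the free $\Lambda$-module with basis $\{[y]:y\in M\}$, and $u(y)$ for the coefficient of $[y]$ in $u$. Maps of sets are extended linearly, and $\Lambda[M^n]=\Lambda[M]^{\otimes n}$.

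Call $u\in\Lambda[X^n]$ *primitive* if its image in $\Lambda[(X/\alpha)^n]$ is zero for every nonzero congruence $\alpha$ of $X$. In the additive setting these common kernels appear in [DG]. Term maps send primitive elements to primitive elements.

**Definition.** An *$n$-ary marker* for $X$ over $\Lambda$ is a pair $(x,u)$ such that $x\in X^n$ generates $X$, $u\in\Lambda[X^n]$ is primitive, and
$$u(x)=1,\qquad u(gx)=0\quad\text{for all }1\ne g\in\operatorname{Aut}X.$$

**Lemma 3.1.** *A finite Mal'cev algebra $X$ has an $n$-ary marker over $\mathbb Z$ for every $n\ge2|X|$.*

*Proof.* Let $\alpha_1,\dots,\alpha_s$ be the minimal congruences of $X$, with $0$–$1$ matrices $M_1,\dots,M_s$. These matrices are symmetric. They are linearly independent, because their off-diagonal supports are nonempty and disjoint. For $i\ne j$ we have $\alpha_i\wedge\alpha_j=0$, so $M_iM_j$ is the $0$–$1$ matrix of $\alpha_i\circ\alpha_j=\alpha_j\circ\alpha_i$. Thus the matrices commute and are simultaneously diagonalizable over $\mathbb R$. Hence $s\le|X|$.

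Choose $(a_i,b_i)\in\alpha_i$ with $a_i\ne b_i$, and a tuple $c\in X^{n-s}$ containing every element of $X$. Put
$$x=(c,a_1,\dots,a_s),\qquad u=[c]\otimes\bigotimes_{i=1}^s([a_i]-[b_i]).$$
Every nonzero congruence contains some $\alpha_i$, so $u$ is primitive. Clearly $u(x)=1$. If $u(gx)\ne0$, then $gc=c$, so $g=1$. ∎

**Lemma 3.2.** *Let $F$ be a finite Mal'cev algebra such that the characteristic of every abelian cover in $\operatorname{Con}F$ is invertible in $\Lambda$. Write $q_\gamma\colon\Lambda[F]\to\Lambda[F/\gamma]$ for the quotient maps. For each congruence $\theta$ there is a linear section $\sigma$ of $q_\theta$ such that, for every congruence $\gamma$, the map $q_\gamma\sigma$ factors through*
$$\Lambda[F/\theta]\longrightarrow\Lambda[F/(\theta\vee\gamma)].$$

*Proof.* The case $\theta=0$ is trivial. Suppose $\theta$ is minimal. Any section satisfies the condition for $\gamma\ge\theta$, so we need only consider $\gamma$ with $\gamma\wedge\theta=0$. By permutability, within one $(\theta\vee\gamma)$-class each $\theta$-class meets each $\gamma$-class exactly once.

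If $\theta$ is abelian, define $\sigma(K)=|K|^{-1}\sum_{a\in K}[a]$ for each $\theta$-class $K$. Then $q_\gamma\sigma(K)$ is the average of the $\gamma$-classes in the $(\theta\vee\gamma)$-class containing $K$, as required.

If $\theta$ is nonabelian, let $\delta$ be the join of all $\gamma$ with $\gamma\wedge\theta=0$. Then $[\theta,\delta]=0$, so $\theta\wedge\delta=0$. In each $(\theta\vee\delta)$-class choose one $\delta$-class $L$. For each $\theta$-class $K$ there, let $\sigma(K)$ be the unique point of $K\cap L$. If $K$ and $K'$ lie in one $(\theta\vee\gamma)$-class, then $\sigma(K)$ is $\gamma$-related to a point of $K'$. That point lies in $L$ because $\gamma\le\delta$, so it is $\sigma(K')$. Thus $q_\gamma\sigma(K)=q_\gamma\sigma(K')$.

For general $\theta\neq0$, choose a minimal $\beta\le\theta$ with section $\sigma_\beta$ as above. By induction on $|F|$ there is a suitable section $\sigma'$ for $\theta/\beta$ on $F/\beta$. Now $q_\gamma\sigma_\beta$ factors through $\Lambda[F/(\beta\vee\gamma)]$. The property of $\sigma'$, applied to $(\beta\vee\gamma)/\beta$, shows that $\sigma=\sigma_\beta\sigma'$ works. ∎

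**Lemma 3.3.** *Let $x\in X^k$ generate $X\in\mathsf{HS}(A)$, and let $u\in\Lambda[X^m]$ be primitive. There is a $\Lambda$-linear combination $\Phi_{x,u}$ of term maps $A^k\to A^m$ such that, for all $Y\in\mathsf{HS}(A)$ with $|Y|\le|X|$ and all $y\in Y^k$,*
$$\Phi_{x,u}[y]=\begin{cases}g(u)&\text{if }y=gx\text{ for an isomorphism }g\colon X\to Y,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Let $F\le A^{A^k}$ be the algebra of $k$-ary term operations, so that $F^m$ is the set of term maps $A^k\to A^m$. Evaluation at $x$ identifies $X$ with a quotient $F/\theta$. By Lemma 2.1 we may take $\sigma$ as in Lemma 3.2. Put
$$\Phi_{x,u}=\sigma^{\otimes m}(u)\in\Lambda[F^m].$$
Then $\Phi_{x,u}[x]=u$, which gives the first case.

Let $\gamma$ be the kernel of evaluation at $y$. Under the embedding $F/\gamma\to Y$, we have $\Phi_{x,u}[y]=(q_\gamma\sigma)^{\otimes m}(u)$. If $\gamma\not\le\theta$, this is zero by Lemma 3.2 and the primitivity of $u$. If $\gamma\le\theta$, then $|X|\le|F/\gamma|\le|Y|\le|X|$. So $\gamma=\theta$ and $y$ generates $Y$, and we are in the first case. ∎

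**Theorem 3.4.** *Suppose every member of $\mathsf{HS}(A)$ has an $n$-ary marker over $\Lambda$. Then for every $k$ there are finitely many $c_j\in\Lambda$ and term maps $r_j\colon A^k\to A^k$ of rank at most $n$ such that*
$$[x]=\sum_jc_j[r_j(x)]\qquad\text{for all }x\in A^k.\tag{2}$$
*In particular, this holds for $n=2|A|$.*

*Proof.* Up to isomorphism, list all pairs $(X_i,x_i)$ in which $x_i\in X_i^k$ generates $X_i\in\mathsf{HS}(A)$. Order this finite list so that $|X_i|$ is nondecreasing. Starting with $\varepsilon_0=0$, we construct linear combinations $\varepsilon_i$ of term maps of rank at most $n$ such that $\varepsilon_i[x_j]=[x_j]$ for all $j\le i$.

Given $\varepsilon_{i-1}$, put $v=[x_i]-\varepsilon_{i-1}[x_i]$. Every proper quotient of $(X_i,x_i)$ occurs earlier in the list, so $v$ is primitive. Choose an $n$-ary marker $(y,u)$ for $X_i$, and put
$$\Psi=\Phi_{y,v}\circ\Phi_{x_i,u}.$$
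This is a linear combination of term maps of rank at most $n$. By Lemma 3.3, $\Psi[x_j]=0$ for $j<i$, and
$$\Psi[x_i]=\Phi_{y,v}(u)=\sum_{g\in\operatorname{Aut}X_i}u(gy)\,g(v)=v.$$
So $\varepsilon_i=\varepsilon_{i-1}+\Psi$ works.

Every $x\in A^k$, together with the subalgebra it generates, is isomorphic to a listed pair. Hence the last $\varepsilon_i$ gives (2). The final assertion follows from Lemma 3.1. ∎

We also need a version with parameters.

**Corollary 3.5.** *For every $k$, identity (2) holds on $A^k\times A^{|A|}$ with term maps of rank at most $3|A|$ that leave the last $|A|$ coordinates unchanged.*

*Proof.* Let $M$ be the monoid of term maps of $A^k\times A^{|A|}$ to itself that leave those coordinates unchanged. Its members of rank at most $3|A|$ span an ideal $I$ of the monoid ring $\Lambda[M]$.

For $z\in A^{|A|}$, let $A_z$ be $A$ expanded by constants for the entries of $z$. Then $\pi(A_z)\subseteq\pi(A)$. A term map of $A_z$ of rank at most $2|A|$ has the form $x\mapsto v(w(x,z),z)$, where $v,w$ are term maps of $A$ and $w$ has $2|A|$ components. The map
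$$(x,z')\mapsto(v(w(x,z'),z'),z')$$
lies in $I$. So Theorem 3.4 for $A_z$ gives $\varepsilon_z\in I$ acting as the identity on $\Lambda[A^k\times\{z\}]$.

All these submodules are $M$-invariant. Therefore $\prod_z(1-\varepsilon_z)$, taken in any order, annihilates all of them. This product is $1-\varepsilon$ for some $\varepsilon\in I$. ∎

## 4. Proof of Theorem A

Let $R$ be a finite ring with radical $J$. We identify $X^n$ with $\operatorname{Hom}(R^n,X)$, so that generating tuples are surjections. Put $P=(R/J)^n$. If $Y$ is semisimple, then $Y^n=\operatorname{Hom}(P,Y)$.

### Constructing short markers

We use a theorem of Kovács [Ko]: *if $K$ is a finite field of characteristic $p$, then in the monoid ring of the multiplicative monoid $M_m(K)$ over $\mathbb Z[1/p]$, the ideal spanned by the singular matrices has an identity element.*

**Lemma 4.1.** *For a finite semisimple module $E$ there is a function $\kappa_E\colon\operatorname{End}E\to\mathbb Z[1/|E|]$ such that:*

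- *$\kappa_E(1)=1$, and $\kappa_E$ vanishes on all other automorphisms;*
- *$\kappa_E$ sums to zero on every coset of $\operatorname{Hom}(E,Y)$, for every simple submodule $Y\le E$.*

*Proof.* Suppose first that $E\neq0$ is isotypic, so $\operatorname{End}E\cong M_m(K)$ for a finite field $K$. Let $\varepsilon$ be Kovács's identity element, and let $\kappa_E$ be the coefficient function of $[1]-\varepsilon$. The first property is clear. Choose an endomorphism $s$ with kernel $Y$. Then $[s]([1]-\varepsilon)=0$, and the fibres of $h\mapsto sh$ are the cosets of $\operatorname{Hom}(E,Y)$. This gives the second property.

In general, take the product of these functions over the isotypic components, with the empty product equal to $1$. Each simple submodule lies in one component. ∎

**Proposition 4.2.** *If $X$ is a finite module and $X/JX\oplus\operatorname{soc}(JX)$ is $n$-generated, then $X$ has an $n$-ary marker over $\mathbb Z[1/|X|]$.*

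*Proof.* Put $T=X/JX$ and $Z=\operatorname{soc}(JX)=JX\cap\operatorname{soc}X$. Write $\operatorname{soc}X=E\oplus Z$. The map $X\to T$ embeds $E$ in $T$, so we may write $T=T_0\oplus E$. By the hypothesis and semisimplicity, we may identify
$$P=T_0\oplus E\oplus Z\oplus P'.$$
Lift the projection $q\colon P\to T$ to a map $x\colon R^n\to X$. It is surjective by Nakayama's lemma.

For $h\in\operatorname{Hom}(P,E\oplus Z)=(\operatorname{soc}X)^n$, let $h_{MN}$ be its component from the summand $N$ of $P$ to the summand $M$ of $E\oplus Z$. Define
$$\varphi(h)=\begin{cases}\kappa_E(1+h_{EE})\,\kappa_Z(1+h_{ZZ})&\text{if }h|_{T_0}=0\text{ and }h_{ZE}=0,\\0&\text{otherwise,}\end{cases}$$
and put $u=\sum_h\varphi(h)[x+h]$. Then $u(x)=1$.

To prove that $u$ is primitive, let $Y\le X$ be simple. We must show that $\varphi$ sums to zero on each coset of $Y^n=\operatorname{Hom}(P,Y)$. It suffices to do this for the cosets of some subgroup of $\operatorname{Hom}(P,Y)$.

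- If $Y\le E$, use $\operatorname{Hom}(E,Y)$. Along a coset only $h_{EE}$ changes, so Lemma 4.1 applies.
- Otherwise, projection to $Z$ maps $Y$ isomorphically onto a simple module $Y'$. Use $\operatorname{Hom}(Z,Y)$. Along a coset, $h_{ZZ}$ runs once through a coset of $\operatorname{Hom}(Z,Y')$. The only other component that changes is $h_{EZ}$, on which $\varphi$ does not depend. Again Lemma 4.1 applies.

Finally, suppose $g\in\operatorname{Aut}X$ and $u(gx)\ne0$. Then $h=(g-1)x$ has image in $\operatorname{soc}X$. Hence $g-1$ is induced by a map $w\colon T\to\operatorname{soc}X$, and $h=wq$. Since $\varphi(h)\ne0$, we have $w(T_0)=0$ and $w(E)\subseteq E$. Thus $g$ restricts to the automorphism $1+h_{EE}$ of $E$. Lemma 4.1 forces $h_{EE}=0$, so $w=0$ and $g=1$. ∎

### The obstruction in smaller arity

Call $X$ *$n$-degenerate* if every primitive $u\in\mathbb Z[X^n]$ has coefficient sum zero on every $\operatorname{Aut}X$-orbit of generating tuples.

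**Proposition 4.3.** *If $X$ is a finite module and $X/JX\oplus\operatorname{soc}(JX)$ is not $n$-generated, then $X$ is $n$-degenerate.*

*Proof.* Keep the notation $T$ and $Z$. Regard maps $w\colon T\to Z$ as endomorphisms of $X$. The product of any two is zero, so the maps $1+w$ form a subgroup $H$ of $\operatorname{Aut}X$. It suffices to show that a primitive $u$ sums to zero on $Hx$ for each generating tuple $x$.

Let $q\colon P\to T$ be induced by $x$, with kernel $K$. Then $Hx=x+L$, where
$$L=\{wq:w\in\operatorname{Hom}(T,Z)\}.$$
This is the kernel of the surjective restriction map $\operatorname{Hom}(P,Z)\to\operatorname{Hom}(K,Z)$. Since $P\cong T\oplus K$ and $T\oplus Z$ is not $n$-generated, some simple module $S$ has greater multiplicity in $Z$ than in $K$. Thus
$$|\operatorname{Hom}(S,Z)|>|\operatorname{Hom}(K,S)|.\tag{3}$$

The indicator function of $x+L$ is a linear combination of complex characters $\chi$ of $X^n$ that are trivial on $L$. Each such $\chi$ induces a character $\bar\chi$ of $\operatorname{Hom}(K,Z)$. Consider the homomorphism
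$$\iota\longmapsto\bigl(h\mapsto\bar\chi(\iota h)\bigr)$$
from $\operatorname{Hom}(S,Z)$ to the character group of $\operatorname{Hom}(K,S)$. By (3), its kernel contains some $\iota\ne0$.

For $Y=\iota(S)$, the character $\chi$ is then trivial on $\operatorname{Hom}(P,Y)=Y^n$. So $\chi$ factors through $(X/Y)^n$, and $\sum_yu(y)\chi(y)=0$ by primitivity. Hence $u$ sums to zero on $x+L$. ∎

**Lemma 4.4.** *Let $X$ be a nontrivial finite $n$-degenerate Mal'cev algebra, and let $B$ be polynomially equivalent to a nonzero module. Then $\operatorname{ar}(X,B)>n$.*

*Proof.* Let $D$ consist of the functions $X^k\to B$ that are $\operatorname{Aut}X$-invariant and constant on the set of non-generating tuples. This is a clonoid. Let $C$ consist of those $f\in D$ with $\sum_yu(y)f(y)=0$ for all primitive integral $u$ of the same arity as $f$.

Term maps preserve primitivity, primitive elements have total coefficient sum zero, and the operations of $B$ are affine. Therefore $C$ is also a clonoid.

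Each $f\in D^{(n)}$ is a constant plus an invariant function supported on generating tuples. Hence $C^{(n)}=D^{(n)}$. On the other hand, take an integral marker $(x,u)$ from Lemma 3.1 and $0\ne b\in B$. The function equal to $b$ on the orbit of $x$ and to $0$ elsewhere lies in $D\setminus C$. ∎

### Completing the proof

If an algebra is polynomially equivalent to a module, then every operation $\sum_i s_ix_i$ with $\sum_i s_i=1$ is a term operation. To see this, take a term $t(x,y,z,\bar w)$ that specializes to $x-y+z$ for some value of $\bar w$. Then $t(x,t(y,y,y,\bar w),z,\bar w)=x-y+z$ identically. Similarly, if $t(x,\bar w)$ specializes to $sx$, then $t(x,\bar w)-t(z,\bar w)+z=s(x-z)+z$. These operations generate the rest.

*Upper bounds.* Put $\nu=\nu(A)$. Proposition 4.2 and Theorem 3.4 give (2) over $\mathbb Z[1/|A|]$ with maps of rank at most $\nu$. Necessarily $\sum_jc_j=1$. Thus every $f\colon A^k\to B$ satisfies
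$$f=\sum_jc_j(f\circ r_j),$$
and the outer combination is a term operation of $B$. By (1), $\operatorname{ar}(A,B)\le\nu$.

For $A'$, use the maps $(x,z)\mapsto(r_j(x-z)+z,\ z)$, where $z\in A$ is added or subtracted in every coordinate. These are term maps of $A'$ of rank at most $\nu+1$, and they satisfy (2) on $A^{k+1}$. Hence $\operatorname{ar}(A',B)\le\nu+1$.

*Lower bounds.* Let $X$ be a subquotient attaining $\nu$. If $\nu\ge2$, then $X$ is $(\nu-1)$-degenerate by Proposition 4.3. Lemma 4.4 and lifting give $\operatorname{ar}(A,B)\ge\nu$. For $\nu=1$ this inequality is trivial.

Now let $A'$ and $X'$ be the full idempotent reducts of $A$ and $X$. We claim that $X'$ is $\nu$-degenerate. For $\nu=1$ there are no generating tuples, so assume $\nu\ge2$. The algebra $X'$ has the same congruences as $X$, and its automorphisms are the maps $a\mapsto ga+b$ with $g\in\operatorname{Aut}X$ and $b\in X$. Its orbits of generating $\nu$-tuples are therefore the preimages, under $(y,z)\mapsto y-z$, of the orbits of generating $(\nu-1)$-tuples of $X$. This is a term map of $X$, so it preserves primitivity, and the claim follows. Lemma 4.4 and lifting give $\operatorname{ar}(A',B)\ge\nu+1$. ∎

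## 5. Proof of Theorem B

### A common characteristic gives an infinite chain

We adapt the degree argument of [Kr] and [MW]. Let $X\in\mathsf{HS}(A)$ and $Y\in\mathsf{HS}(B)$ have abelian minimal congruences $\alpha$ and $\beta$ of the same characteristic $p$.

For $s\ge1$, let $C_s$ consist of the functions $X^k\to Y$ that map each product of $\alpha$-blocks into a $\beta$-block by a polynomial map of degree at most $s$, in affine coordinates over $\mathbb F_p$. Term operations are affine on blocks, so $C_s$ is a clonoid.

Choose a nontrivial $\alpha$-block $K$ and a nonconstant affine map $\lambda\colon K\to\mathbb F_p$. In a nontrivial $\beta$-block choose a zero $0$ and an element $b\ne0$. The function equal to $\lambda(x_1)\cdots\lambda(x_{s+1})b$ on $K^{s+1}$ and to $0$ elsewhere lies in $C_{s+1}\setminus C_s$.

Lifting gives an infinite ascending chain of clonoids from $A$ to $B$. Countability follows from [AM, Theorem 5.3]. This proves part 2.

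### Two lemmas on subalgebras of products

The first lemma is the standard fork argument, as in [BD].

**Lemma 5.1.** *If $A$ is a finite Mal'cev algebra, then any $t$ points of $A^k$ are fixed by a single term map $A^k\to A^k$ of rank at most $2t|A|$.*

*Proof.* Let $m$ be a Mal'cev term. For a nonempty subalgebra $Q\le A^t$, put
$$\phi_i(Q)=\{(a_i,b_i):a,b\in Q,\ a_j=b_j\text{ for }j<i\}.$$
This is a reflexive compatible relation on $\operatorname{pr}_iQ$, hence an equivalence relation.

Suppose $Q\le Q'$ have the same relations $\phi_i$. If $c\in Q'$ and $c'\in Q$ agree before coordinate $i$, choose $a,b\in Q$ witnessing $(c_i',c_i)\in\phi_i(Q)$. Then $m(c',a,b)\in Q$ agrees with $c$ through coordinate $i$. By induction $Q=Q'$.

Consequently the integer
$$\sum_i\bigl(2|\operatorname{pr}_iQ|-|\operatorname{pr}_iQ/\phi_i(Q)|\bigr),$$
which lies between $1$ and $2t|A|$, strictly increases with $Q$. So every generating set of a subalgebra of $A^t$ contains a generating subset of size at most $2t|A|$.

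Apply this to the $k$ columns of the matrix whose rows are the given points. Expressing every column as a term in the selected columns gives the required map. ∎

By Kearnes and Szendrei [KS], an algebra with an $e$-edge term has an $(e+3)$-ary *parallelogram term* $\mathsf P$ satisfying
$$\mathsf P(x,x,y;\ z,y,\dots,y)=y,\qquad \mathsf P(y,x,x;\ y,\dots,z,\dots,y)=y.$$
In the second identity, $z$ occupies any one of the positions $2,\dots,e$ after the semicolon. The next proof follows their analysis of critical relations.

**Lemma 5.2.** *Let $Q\le\prod_{i=1}^tB_i$ be a subdirect product of finite algebras in a variety with an $e$-edge term. Let each $\beta_i$ be zero or a nonabelian minimal congruence of $B_i$. Suppose $g\in\prod_iB_i$ satisfies:*

(a) *on every set of at most $e$ coordinates, $g$ agrees with a member of $Q$;*

(b) *some $f\in Q$ has $f_i\mathrel{\beta_i}g_i$ for all $i$.*

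*Then $g\in Q$.*

*Proof.* Suppose not, and project to a minimal set of coordinates on which $g$ agrees with no member of $Q$. We may then assume that $t>e\geq2$ and that, for each $i$, some $g^i\in Q$ differs from $g$ only at $i$. Let $\rho\supseteq Q$ be a subalgebra of the product that is maximal subject to $g\notin\rho$.

Changing the $i$-th entries of members of $\rho$ within their $\beta_i$-classes produces a subalgebra $\rho_i\supseteq\rho$. By (b), some $\rho_i$ is strictly larger than $\rho$, say $\rho_1$. Then $g\in\rho_1$. We may therefore choose $g^1\in\rho$, differing from $g$ only at $1$, with $g^1_1\mathrel{\beta_1}g_1$. In particular $\beta_1\ne0$.

Write tuples as $(a,b)$, where $a$ is the first entry. We claim that
$$(a,b'),\ (a,b),\ (a',b)\in\rho\quad\Longrightarrow\quad(a',b')\in\rho.\tag{4}$$
If this fails, then by maximality a unary polynomial with constants from $\rho$ sends $(a',b')$ to $g$. It acts coordinatewise and preserves $\rho$. Applying it to all four tuples, we may assume $(a',b')=g$. But then
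$$g=\mathsf P((a,b'),(a,b),(a',b);\ g^1,\dots,g^e)\in\rho,$$
a contradiction.

By (4), the relation
$$\tau=\{(a,a'):(a,b),(a',b)\in\rho\text{ for some }b\}$$
is a congruence of $B_1$, and it omits $(g^1_1,g_1)$. Hence $\tau\wedge\beta_1=0$.

For $j=2,3$, let $\gamma_j$ be the congruence of $\rho$ relating tuples that are $\beta_1$-related at $1$ and equal outside $\{1,j\}$. Then $\gamma_2\wedge\gamma_3=0$, because $\tau\wedge\beta_1=0$. Since $(g^1,g^j)\in\gamma_j$, the first projection of $\gamma_j$ generates $\beta_1$. Projecting $[\gamma_2,\gamma_3]=0$ gives $[\beta_1,\beta_1]=0$, a contradiction. ∎

### Reduction to one minimal congruence

Assume $\pi(A)\cap\pi(B)=\emptyset$ and put $N=2e|A|$. Suppose, for a contradiction, that $C\subsetneq D$ are clonoids with $C^{(N)}=D^{(N)}$. Both are then nonempty in every arity.

Write $\langle x\rangle$ for the subalgebra generated by the entries of a tuple $x$. For each nonempty subalgebra $U\le A$, let $B_U$ be the set of values of members of $D$ on tuples over $U$. If $x\in A^k$ generates $U$, then every tuple over $U$ is the image of $x$ under a term map. Hence
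$$B_U=\{f(x):f\in D^{(k)}\},$$
and $B_U$ is a subalgebra of $B$. Also $B_U\subseteq B_{U'}$ whenever $U\subseteq U'$.

A *system* is a family $\theta$ of congruences $\theta_U\in\operatorname{Con}B_U$ such that $\theta_U\subseteq\theta_{U'}$ whenever $U\subseteq U'$. For $f,g\in D^{(k)}$, write $f\equiv_\theta g$ if $f(x)\mathrel{\theta_{\langle x\rangle}}g(x)$ for all $x$. This is a congruence on $D^{(k)}$. It is preserved by composition with term maps $r$, because $\langle r(x)\rangle\subseteq\langle x\rangle$. Therefore
$$C_\theta=\{g\in D:g\equiv_\theta f\text{ for some }f\in C\}$$
is a clonoid. It equals $C$ for the least system and $D$ for the greatest.

Choose $\theta$ maximal with $C_\theta\ne D$, and replace $C$ by $C_\theta$. Choose $U$ maximal such that $\theta_U$ is not the full congruence. Replace $\theta_U$ by an upper cover $\theta_U'$, leaving the other congruences unchanged. The resulting family $\theta'$ is a system. By the maximality of $\theta$,
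$$\text{for every }g\in D\text{ there is }f\in C\text{ with }g\equiv_{\theta'}f.\tag{5}$$

Put $\beta=\theta_U'/\theta_U$ and $B_x=B_{\langle x\rangle}/\theta_{\langle x\rangle}$. Let $\beta_x=\beta$ if $\langle x\rangle=U$, and $\beta_x=0$ otherwise. For $f\in D^{(k)}$, let $\bar f$ be its image in $\prod_{x\in A^k}B_x$. Let $\bar C_k$ be the image of $C^{(k)}$. Because $C=C_\theta$, a function $g\in D^{(k)}$ lies in $C$ if and only if $\bar g\in\bar C_k$.

### The nonabelian case

Suppose $\beta$ is nonabelian, and let $g\in D^{(k)}$. By Lemma 5.1 and (1), $g$ agrees with a member of $C$ on any $e$ points. Since this holds for all $g$, the subalgebra $\bar C_k\le\prod_xB_x$ is subdirect. Lemma 5.2, with (5) supplying hypothesis (b), gives $\bar g\in\bar C_k$. Thus $C=D$, a contradiction.

### The abelian case

Suppose $\beta$ is abelian of characteristic $p$. Then $p\in\pi(B)$, so $p\notin\pi(A)$. Hence coefficients in $\Lambda=\mathbb Z[1/q:q\in\pi(A)]$ can be reduced modulo $p$. Let $d$ be a difference term for $B$.

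For $f\in C^{(k)}$, put
$$V_f=\{\bar g:g\in D^{(k)},\ g\equiv_{\theta'}f\},\qquad W_f=V_f\cap\bar C_k.$$
Regard the product of the $\beta_x$-blocks of the entries $\bar f(x)$ as an $\mathbb F_p$-vector space with zero $\bar f$. Both $V_f$ and $W_f$ contain $\bar f$ and are closed under $d$, so they are subspaces. By (5), it suffices to prove $V_f=W_f$ for all $f\in C$.

**Step 1: $f=f_0\circ w$, where $f_0\in C^{(|A|)}$ and $w$ is a term map.** Let $g\in D^{(k)}$ with $g\equiv_{\theta'}f$. On $A^k\times A^{|A|}$ define
$$F(x,z)=f_0(z),\qquad G(x,z)=d(g(x),f(x),f_0(z)).$$
Then $F\in C$, $G\in D$ and $G\equiv_{\theta'}F$. The function $G(x,w(x))$ is $d(g,f,f)$, which is $\equiv_\theta$-related to $g$. So it suffices to prove $G\in C$.

Take $c_j$ and $r_j$ from Corollary 3.5. Since $3|A|\le N$, we have $G\circ r_j\in C$ by (1). Since $F\circ r_j=F$, we get $\overline{G\circ r_j}\in W_F$. We claim that
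$$\bar G=\sum_jc_j\,\overline{G\circ r_j}\qquad\text{in }V_F.\tag{6}$$

Consider a coordinate $y=(x,z)$. If $\langle y\rangle\ne U$, the corresponding block is trivial. If $\langle y\rangle=U$, then $y$ and all $r_j(y)$ lie in $U^k\times\{z\}$. On this set the function $y'\mapsto G(y')/\theta_U$ takes values in the $\beta$-block of $f_0(z)/\theta_U$, because $\theta'_{\langle y'\rangle}\subseteq\theta'_U$. Applying its linear extension to $[y]=\sum_jc_j[r_j(y)]$ proves (6) at $y$.

Thus $\bar G\in W_F$, and $G\in C$.

**Step 2: arbitrary $f\in C^{(k)}$.** Let $g\in D^{(k)}$ with $g\equiv_{\theta'}f$, and fix $x\in A^k$. Identifying variables at which $x$ has equal entries gives a term map $r$ of rank at most $|A|$ with $r(x)=x$. Step 1 applies to $f'=f\circ r$. Put
$$g'=d(g,f,f'),\qquad g''=d(g',f',f).$$
Then $g'\equiv_{\theta'}f'$, so $g'\in C$. Hence $g''\in C$. Also $g''\equiv_{\theta'}f$, so $\overline{g''}\in W_f$.

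Since $f'(x)=f(x)$, we have $\overline{g''}(x)=\bar g(x)$. At any $y$ with $\bar g(y)=\bar f(y)$, the identity $d(a,a,b)=b$ gives $\overline{g''}(y)=\bar f(y)$. So subtracting $\overline{g''}$ from $\bar g$ in $V_f$ makes coordinate $x$ zero and keeps all zero coordinates zero.

Repeating this for every $x$ reduces $\bar g$ to zero by subtracting elements of $W_f$. Therefore $V_f=W_f$, and $C=D$. This contradiction proves Theorem B. ∎

## 6. Proof of Theorem C

We use two facts from [FM, Chapter 7]. In a nilpotent Mal'cev algebra, all blocks of any one congruence have the same size. Also, a Mal'cev algebra $A$ with a central congruence $\zeta$ can be identified with $L\times U$, where $U=A/\zeta$ and $L$ is an abelian group, so that every term operation has the form
$$t\bigl((\ell_1,u_1),\dots,(\ell_k,u_k)\bigr)=\Bigl(\sum_ia_i\ell_i+\hat t(u),\ t^U(u)\Bigr)\tag{7}$$
with $a_i\in\operatorname{End}L$ and $\hat t\colon U^k\to L$.

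We induct on the squarefree order $n$ of $A$, the case $n=1$ being trivial. A minimal congruence $\zeta$ is central. Its block size is a prime power dividing $n$, so $L=\mathbb Z_p$ and $|U|=n/p$ for some prime $p$.

We have $p\notin\pi(U)$. Indeed, restrict a maximal chain of congruences of $U$ to a subalgebra $V$. At each step, the blocks in $V$ are cosets of subgroups of the corresponding blocks in $U$. Since block sizes are uniform, $|V|$ divides $|U|$, and the characteristic of each cover in $\operatorname{Con}V$ divides $|V|$.

Let $A'$ have as basic operations all term operations of $A$ of arity at most $\max(3,n)$. These include a Mal'cev operation $m$. By induction, $A'/\zeta$ and $U$ have the same term operations.

For $s\colon A^k\to A$ and $h\colon A^k\to\mathbb Z_p$, let $s+h$ be obtained by adding $h$ to the first component of $s$. By (7) and the Mal'cev identities, $m(s+h,s,t)=t+h$. Hence $s+h$ is a term operation for some term operation $s$ if and only if it is one for every term operation $s$. The functions $h$ with this property form a clonoid $E$ from $A$ to $\mathbb Z_p$. Define the clonoid $E'\subseteq E$ from $A'$ to $\mathbb Z_p$ in the same way. The two agree in arities at most $\max(3,n)$.

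Every term operation of $A$ has the form $s+h$, with $s$ a term operation of $A'$ and $h\in E$. So it suffices to prove $E=E'$. For $h\in E^{(k)}$, put
$$h_0(x)=h(x)-h(x_1,\dots,x_1)-\sum_{i=2}^k\bigl(h(x_1,\dots,x_1,x_i,x_1,\dots,x_1)-h(x_1,\dots,x_1)\bigr),$$
with $x_i$ in position $i$. Then $h_0\in E$. Also $h-h_0\in E'$, since it is built from binary members of $E$.

By (7), the linear terms in $h_0$ cancel, so $h_0$ factors through $U^k$. Apply Theorem 3.4 to $U$ and reduce its coefficients modulo $p$. Lifting both factors of each term map to $A'$ gives
$$h_0=\sum_jc_j(h_0\circ r_j),$$
where the $r_j$ are term maps of $A'$ of rank at most $2|U|\le n$. By (1), each $h_0\circ r_j$ lies in $E'$. Hence $h\in E'$. ∎
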